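\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\fs}{\mathfrak{s}}
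\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Torsion over fields cut out by cohomology]{Torsion of abelian varieties over fields cut out by \'etale cohomology and a horizontal isogeny theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $K$, and let $F/K$ be the infinite extension cut out by the $\ell$-adic cohomology, for all $\ell$, of an arbitrary smooth projective variety. We determine when $A$ has finite torsion over every finite extension of $F$. It suffices to check the $\ell$-primary torsion for one prime $\ell$, or a condition on the Frobenius eigenvalues at one place. When $F$ is the torsion field of a second abelian variety, this gives an unconditional form of a criterion that Achter, Duan and Wang obtained under the Mumford--Tate conjecture. We also treat the maximal abelian extension of $F$, over which we bound the degrees of torsion points with the optimal exponent, and we prove a horizontal isogeny theorem for the cohomology of any two smooth projective varieties.
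\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

This article decides when an abelian variety has finite torsion over the infinite extension of a number field cut out by the cohomology of a smooth projective variety. It also compares the fields cut out by the mod $\ell$ cohomology of two varieties.

Let $K$ be a number field with algebraic closure $\overline K$. For $K\subset F\subset\overline K$, put $\Gal_F:=\Gal(\overline K/F)$ and let $F^{\ab}$ be the maximal abelian extension of $F$. The model for our results is the following theorem of Ribet and Zarhin.

\begin{thm}\label{RZ}\cite{Ri81},\cite{Za87}
Let $A$ be an abelian variety over $K$.
\begin{enumerate}[(i)]
\item The group $A(K(\mu_\infty))_{\tors}$ is finite.
\item If $A$ is simple over $K$, then $A(K^{\ab})_{\tors}$ is finite if and only if $A$ is not of CM type over $K$.
\end{enumerate}
\end{thm}

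The field $K(\mu_\infty)$ is cut out by the cohomology of $\mathbb P^1$. We replace $\mathbb P^1$ by an arbitrary variety. A \emph{geometric system} over $K$ is a family $V=\{V_\ell\}_\ell$ of representations of $\Gal_K$ of the form
\begin{equation}\label{geom}
V_\ell=\bigoplus_{i\in I} H^{w_i}(X_{i,\overline K},\Q_\ell(a_i)),
\end{equation}
where $I$ is finite and the $X_i$ are smooth projective varieties over $K$. A finite place is \emph{good} for $V$ if every $X_i$ has good reduction there. For a finite extension $L/K$, let $L(V)$ be the fixed field of the kernel of $\Gal_L$ on $\bigoplus_\ell V_\ell$. The rational Tate modules of an abelian variety $B$ form a geometric system $V(B)$, and $L(V(B))=L(B_{\tors})$.

Let $V$ and $W$ be geometric systems. Denote by $\bG_\ell$ the Zariski closure of the image of $\Gal_K$ on the semisimplification $V_\ell^{\sss}\oplus W_\ell^{\sss}$. We call the connected reductive group
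\[
\bN_\ell:=\ker\big(\bG_\ell\to\GL(V_\ell^{\sss})\big)^\circ
\]
the \emph{relative monodromy group} of $W$ over $V$. Our main result is the following trichotomy.

\begin{thm}\label{thmA}
Let $A$ be a geometrically simple abelian variety over $K$, let $V$ be a geometric system, and let $\bN_\ell$ be the relative monodromy group of $V(A)$ over $V$. Exactly one of the following holds.
\begin{enumerate}[(a)]
\item The group $\bN_\ell$ is non-abelian for all $\ell$. For every finite $L/K$ and every $\epsilon>0$, there is $c>0$ such that every point of $A(\overline K)$ of finite order $n$ has degree at least $c\,n^{2-\epsilon}$ over $L(V)^{\ab}$.
\item The group $\bN_\ell$ is a non-trivial torus for all $\ell$. For every finite $L/K$ and every $D$, only finitely many torsion points of $A$ have degree at most $D$ over $L(V)$. For every $\ell$, there is a finite $L/K$ with $A[\ell^\infty]\subset A(L(V)^{\ab})$.
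\item The group $\bN_\ell$ is trivial for all $\ell$. For every $\ell$, there is a finite $L/K$ with $A[\ell^\infty]\subset A(L(V))$.
\end{enumerate}
\end{thm}

The exponent $2$ in (a) is optimal, because a point of order $n$ on an elliptic curve has degree at most $n^2$. For $V=0$, the corresponding bound over number fields is due to Serre \cite{Se86}.

\begin{cor}\label{corA}
Let $A$ be an abelian variety over $K$ and $V$ a geometric system. The following are equivalent.
\begin{enumerate}[(i)]
\item The group $A(L(V))_{\tors}$ is finite for every finite $L/K$.
\item For some prime $\ell$, the group $A(L(V))[\ell^\infty]$ is finite for every finite $L/K$.
\item There is a place $v$, good for $A$ and $V$, such that no Frobenius eigenvalue of $V(A)$ at $v$ has a positive power in the multiplicative group generated by the Frobenius eigenvalues of $V$ at $v$.
\end{enumerate}
\end{cor}

\begin{cor}\label{corB}
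Let $A$ be geometrically simple. If $A$ fails to have potentially good reduction at some place that is good for $V$, then Theorem \ref{thmA}(a) holds.
\end{cor}

The closest earlier work is by Achter, Duan and Wang \cite{ADW24}. They posed the finiteness problem for $V=V(B)$ and, assuming the Mumford--Tate conjecture, solved it in terms of Mumford--Tate groups. Theorem \ref{thmA} and Corollary \ref{corA} solve it unconditionally, in terms of monodromy at one prime or Frobenius at one place, and they allow any smooth projective variety in place of $B$. For such a variety, the information on Galois images that is available for abelian varieties \cite{Fa83},\cite{Se86},\cite{Wi02} is missing. The representation $V_\ell$ is not known to be semisimple, the dimension of $\bG_\ell$ is not known to be independent of $\ell$, and maximality of the Galois image is known only for a set of primes of density one \cite{La95}. Finiteness of torsion needs control at every prime.

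The finiteness part of our results holds for cohomology in any degree. For odd degree cohomology over $K(\mu_\infty)$, finiteness of the invariants was proved by R\"ossler and Szamuely \cite{RS19}. For the behavior of heights in fields such as $K(V)$, see the survey \cite{Te26}.

\begin{thm}\label{thmB}
Let $V$ be a geometric system, $Y$ a smooth projective variety over $K$, and $j,b$ integers. Suppose that at some place $v$, good for $Y$ and $V$, no Frobenius eigenvalue of $H^j(Y_{\overline K},\Q_\ell(b))$ has a positive power in the multiplicative group generated by the Frobenius eigenvalues of $V$. Then for every $D$, only finitely many elements of $H^j(Y_{\overline K},\Q/\Z(b))$ have degree at most $D$ over $K(V)$.
\end{thm}

Our last result concerns whole division fields. Suppose that two elliptic curves without complex multiplication have the same $\ell$-division field, up to bounded degree, for infinitely many $\ell$. The horizontal isogeny theorem of Frey and Jarden \cite{FJ02}, which builds on \cite[\S6]{Se72}, says that the curves are then geometrically isogenous. We prove a Galois-theoretic version for all varieties. Write $\overline V_\ell$ for the semisimplified reduction of $V_\ell$ and put
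\[
\delta_\ell:=[K(\overline V_\ell\oplus\overline W_\ell):K(\overline V_\ell)].
\]

\begin{thm}\label{thmC}
Let $V$ and $W$ be geometric systems. The following are equivalent.
\begin{enumerate}[(i)]
\item $\liminf_{\ell\to\infty}\delta_\ell/\ell=0$.
\item The degrees $\delta_\ell$ are bounded.
\item The group $\bN_\ell$ is trivial for one, or equivalently every, prime $\ell$.
\item There are a finite $L/K$ and $e\geq1$ with the following property. For every $\ell$, the $e$th tensor power of each irreducible $\Gal_L$-constituent of $W_\ell\otimes\overline\Q_\ell$ lies in the Tannakian category generated by the $\Gal_L$-representation $V_\ell^{\sss}\otimes\overline\Q_\ell$.
\end{enumerate}
Moreover, either $\bN_\ell$ is a torus for all $\ell$ and $\ell\nmid\delta_\ell$ for $\ell\gg0$, or $\bN_\ell$ is non-abelian for all $\ell$ and $\ell\mid\delta_\ell$ for $\ell\gg0$.
\end{thm}

For $\ell\gg0$, the integer $\delta_\ell$ divides the analogous degree formed without semisimplification (Remark \ref{actual}). So it suffices to verify (i) for the mod $\ell$ cohomology itself.

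A simple case shows how the proofs work. Suppose that $W$ has dimension $4$ and $\bN_{\ell_0}=\Sp_4$ for one prime $\ell_0$. We cannot show that the image of $\Gal_{K(V)}$ on $\overline W_\ell$ contains $\Sp_4(\F_\ell)$ for all large $\ell$. It might be close to $\SL_2(\F_\ell)\times\SL_2(\F_\ell)$ infinitely often. But these two groups have the same maximal torus, and the four weights of that torus are non-zero. This already forces every non-zero vector to have a large orbit. Hui's theory of algebraic envelopes \cite{Hu15},\cite{Hu23}, which extends ideas of Serre \cite{Se86} and Nori \cite{No87}, shows that such weight data are the same in characteristic zero and modulo every large $\ell$. For abelian varieties, Pink's theorem that the weights are minuscule \cite{Pi98} shows that the resulting condition on weights is also necessary.

Section \ref{s2} collects the results that we quote. In Section \ref{s3} we attach weight data to a pair of geometric systems, describe the relative Galois image modulo $\ell$, and prove Theorem \ref{thmC}. In Section \ref{s4} we bound Galois orbits of torsion classes and deduce the remaining results.

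\section{Preliminaries}\label{s2}

\subsection{Notation and terminology}
\begin{itemize}
\item A statement holds \emph{for $\ell\gg0$} if it holds for all but finitely many primes $\ell$.
\item The product of the primes dividing $n$ is denoted by $\rad(n)$.
\item For a $\Gal_K$-module $M$ and $K\subset F\subset \overline K$, the fixed field of the kernel of $\Gal_F$ on $M$ is denoted by $F(M)$. The \emph{degree} of $x\in M$ over $F$ is the size of its $\Gal_F$-orbit.
\item For $V$ as in \eqref{geom}, let $\mathcal V_\ell\subset V_\ell$ be the image of integral cohomology. Put $V[\ell]:=\mathcal V_\ell/\ell\mathcal V_\ell$ and $V_{\tors}:=\bigoplus_\ell V_\ell/\mathcal V_\ell$. Thus $\overline V_\ell$ is the semisimplification of $V[\ell]$, and $V(A)_{\tors}=A(\overline K)_{\tors}$.
\item Kernels and intersections of algebraic groups carry their reduced structure. We write $G^\circ$ for the identity component of $G$ and $G^{\der}$ for the derived group of $G^\circ$.
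\item For a multiset $\Phi$ in a lattice $\Lambda$, we write $\Z\Phi\subset\Lambda$ and $\Q\Phi\subset\Lambda_\Q$ for its spans.
\end{itemize}

\subsection{Some facts on reductive groups}
Let $G$ be a connected reductive group over a perfect field $k$, and $T$ a maximal torus defined over $k$. Then $T^{\sss}:=T\cap G^{\der}$ is a maximal torus of $G^{\der}$. Let $\Lambda$ be the group of characters of $T_{\overline k}$, and $\Lambda^{\ab}$ the subgroup of those that are trivial on $T^{\sss}$.

\begin{lemma}\label{kernel}
Let $\Phi\subset\Lambda$ be the weights of a representation of $G$ defined over $k$. Let $Z$ be the kernel of this representation, $N:=Z^\circ$, and $S:=(T\cap N)^\circ$. The following assertions hold.
\begin{enumerate}[(i)]
\item A character $\chi\in\Lambda$ is trivial on $S$ if and only if $\chi\in\Q\Phi$. The rank of $N$ is $\dim\Lambda_\Q/\Q\Phi$.
\item A character $\chi\in\Lambda$ is orthogonal to all coroots of $N$ if and only if $\chi\in\Q\Phi+\Lambda^{\ab}_\Q$. The rank of $N^{\der}$ is $\dim\Lambda_\Q/(\Q\Phi+\Lambda^{\ab}_\Q)$.
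\item The order of $Z/N$ is at most that of the torsion subgroup of $\Lambda/\Z\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k=\overline k$. The group $N$ is connected and normal in $G$. It is therefore the product of a central torus of $G$ and some of the simple factors of $G^{\der}$, and $S$ is a maximal torus of $N$. Since $(T\cap Z)(k)=\Hom(\Lambda/\Z\Phi,k^*)$, the space of rational cocharacters of $S$ is the annihilator of $\Phi$. This gives (i).

The intersection of this space with the span of the coroots of $G$ is the span of the coroots of $N$. Taking annihilators gives (ii).

The finite normal subgroup $Z/N$ of $G/N$ is central, so it lies in the image of $T$. Hence $Z/N$ is a quotient of $(T\cap Z)/S$, which gives (iii).
\end{proof}

Let $N$ be a connected reductive group over $\F_\ell$ with $\ell\geq5$, and let $N(\F_\ell)^+$ be the subgroup of $N(\F_\ell)$ generated by its unipotent elements. This subgroup is perfect, and its index is prime to $\ell$. It is trivial if $N$ is a torus, and has order divisible by $\ell$ otherwise. Moreover,
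\begin{equation}\label{points}
(\ell-1)^{\dim N}\leq|N(\F_\ell)|\leq(\ell+1)^{\dim N};
\end{equation}
see \cite[\S24]{MT11} and \cite[\S3]{No87}. Every Borel subgroup of $N$ defined over $\F_\ell$ contains an $\F_\ell$-rational regular unipotent element \cite[\S5.1]{Ca85}.

\subsection{Geometric systems}
Let $U$ be a geometric system. At a good place $v\nmid\ell$, the representation $U_\ell$ is unramified, and the characteristic polynomial of Frobenius has rational coefficients independent of $\ell$ \cite{De74}. Its roots are the \emph{Frobenius eigenvalues} of $U$ at $v$. Write $\bG_\ell(U)$ for the Zariski closure of the image of $\Gal_K$ in $\GL(U_\ell^{\sss})$.

\begin{thm}\label{known}
Let $U$ be a geometric system over $K$.
\begin{enumerate}[(i)]
\item \textup{(Serre \cite{Se81})} The fixed field $K^{\mathrm{conn}}$ of the kernel of $\Gal_K\to\bG_\ell(U)/\bG_\ell(U)^\circ$ is independent of $\ell$.
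\item \textup{(Serre \cite{Se81}; see \cite[Theorem 2.6]{Hu18})} Fix $\ell$. For a density one set of places of $K^{\mathrm{conn}}$, the smallest algebraic group containing the semisimple part of Frobenius is a maximal torus of $\bG_\ell(U)^\circ$.
\item \textup{(Bogomolov \cite{Bo80})} The image of $\Gal_K$ in $\GL(U_\ell)$ is open in the group of $\Q_\ell$-points of its Zariski closure.
\item \textup{(Serre \cite[Th\'eor\`eme 1 and \S3]{Se13})} Every finite extension of $K$ has a finite extension $L$ such that the image of $\Gal_L$ in $\prod_\ell\GL(U_\ell)$ is the product of its images in the factors.
\end{enumerate}
\end{thm}

Bogomolov's theorem applies in (iii) because $U_\ell$ is Hodge--Tate \cite{Fa88}.

\subsection{Formal bi-characters and algebraic envelopes}
Let $G\subset\GL_n$ be a reductive subgroup over any field. Its \emph{formal bi-character} is the isomorphism class of the triple $(\Lambda,\Lambda^{\ab},\Phi)$. Here $\Lambda$ and $\Lambda^{\ab}$ are attached as above to a maximal torus of $G^\circ$, and $\Phi$ is the multiset of the $n$ weights. Formal bi-characters can be compared across characteristics.

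Let $E$ be a number field. An \emph{$E$-rational compatible system} is a family of representations $\Gal_K\to\GL_n(E_\lambda)$, indexed by the finite places $\lambda$ of $E$, with the following property. At each place outside a fixed finite set and prime to the residue characteristic of $\lambda$, the representation is unramified, and its Frobenius polynomial has coefficients in $E$ independent of $\lambda$.

\begin{thm}\label{Hui0}\cite[Theorem 3.19, Remark 3.22]{Hu13}
In a semisimple $E$-rational compatible system, the formal bi-character of the Zariski closure of the Galois image is independent of $\lambda$. In particular, so are its rank and its semisimple rank.
\end{thm}

\begin{thm}\label{Hui1}\cite[Theorem 3.1]{Hu23}
Let $U$ be a geometric system. There are a finite extension $L_0/K$ and, for $\ell\gg0$, connected reductive $\F_\ell$-subgroups $\uG_\ell\subset\GL(\overline U_\ell)$ with the following properties.
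\begin{enumerate}[(i)]
\item The image of $\Gal_{L_0}$ is a subgroup of $\uG_\ell(\F_\ell)$ whose index is bounded independently of $\ell$.
\item The groups $\uG_\ell$ and $\bG_\ell(U)$ have the same formal bi-character.
\item The groups $\uG_\ell$ and $\Gal_{L_0}$ have the same commutant in $\End(\overline U_\ell)$.
\end{enumerate}
\end{thm}

The group $\uG_\ell$ is the \emph{algebraic envelope} of $U_\ell$. The cited theorem is stated for semisimple rational compatible systems whose reductions have bounded tame inertia weights after a fixed cyclotomic twist, and have unipotent inertia away from $\ell$ over a fixed finite extension. These conditions hold for the duals of the cohomology groups of a smooth projective variety \cite[\S2]{Hu15}. They are preserved by duals, sums and tensor products \cite[Remark 3.11]{Hu23}, so they hold for $\{U_\ell^{\sss}\}_\ell$.

\subsection{Tate modules}

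\begin{thm}\label{tate}
Let $A$ be a geometrically simple abelian variety over $K$. Assume that all its endomorphisms are defined over $K$ and that the groups $\bG_\ell(V(A))$ are connected. Let $E$ be the center of $\End(A)\otimes\Q$, and let
\[
V_\ell(A)\otimes\overline\Q_\ell=\bigoplus_{\iota:E\to\overline\Q_\ell}W_\iota
\]
be the decomposition into eigenspaces for $E$.
\begin{enumerate}[(i)]
\item \textup{(Faltings \cite{Fa83})} Each $W_\iota$ is a direct sum of copies of one irreducible representation.
\item \textup{(Pink \cite[Corollary 5.11]{Pi98})} The weights of this irreducible representation form a single orbit under the Weyl group of $\bG_\ell(V(A))$.
\item \textup{(\cite[Theorem 2.1.2]{Ri76})} The representations $V_\ell(A)\otimes_{E\otimes\Q_\ell}E_\lambda$, for $\lambda\mid\ell$, form an $E$-rational compatible system.
\end{enumerate}
\end{thm}

\section{Relative monodromy of a pair of geometric systems}\label{s3}

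We fix geometric systems $V$ and $W$ over $K$ and put $m:=\dim W_\ell$. We may assume $m\geq1$.

\subsection{The weights of the pair}
A formal bi-character does not record which weights belong to $V$ and which to $W$. We encode this in the multiplicities by using the geometric system
\[
U:=V^{\oplus(m+1)}\oplus W,
\]
for which $\bG_\ell(U)\cong\bG_\ell$. Let $L_0$ and $\uG_\ell$ be given by Theorem \ref{Hui1}. By part (iii) of that theorem, $\uG_\ell$ commutes with the projections onto the summands of $\overline U_\ell$ and with the permutations of the copies of $\overline V_\ell$. So we may regard $\uG_\ell$ as a subgroup of $\GL(\overline V_\ell)\times\GL(\overline W_\ell)$.

\begin{prop}\label{datum}
There are a lattice $\Lambda$, a sublattice $\Lambda^{\ab}$, and multisets $\Phi_V,\Phi_W$ that together generate $\Lambda$, with the following property. Let $G$ be $\bG_\ell^\circ$ for any $\ell$, or $\uG_\ell$ for $\ell\gg0$, and let $T$ be a maximal torus of $G$. Then the character group of $T$ can be identified with $\Lambda$ in such a way that $\Lambda^{\ab}$ is the group of characters trivial on $T^{\sss}$, and $\Phi_V$ and $\Phi_W$ are the weights of $T$ on the two summands.
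\end{prop}

\begin{proof}
By Theorems \ref{Hui0} and \ref{Hui1}(ii), all these groups have the same formal bi-character $(\Lambda,\Lambda^{\ab},\Phi)$ on $U$. Suppose that $\chi$ has multiplicity $a$ in $V$ and multiplicity $b$ in $W$. Then its multiplicity in $\Phi$ is $(m+1)a+b$. Since $0\leq b\leq m$, this integer determines $a$ and $b$.
\end{proof}

These data are unchanged when $K$ is replaced by a finite extension. Define
\[
r:=\dim\Lambda_\Q/\Q\Phi_V\qquad\text{and}\qquad s:=\dim\Lambda_\Q/(\Q\Phi_V+\Lambda^{\ab}_\Q).
\]
For $\ell\gg0$, let $\uZ_\ell$ be the kernel of $\uG_\ell\to\GL(\overline V_\ell)$, and put $\uN_\ell:=\uZ_\ell^\circ$. We regard both as subgroups of $\GL(\overline W_\ell)$. Lemma \ref{kernel} gives the following.

\begin{cor}\label{ranks}
The groups $\bN_\ell$ for all $\ell$, and the groups $\uN_\ell$ for $\ell\gg0$, have rank $r$ and semisimple rank $s$. The order of $\uZ_\ell/\uN_\ell$ is bounded independently of $\ell$.
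\end{cor}

We will use two conditions on the pair $(V,W)$. Neither refers to a prime $\ell$.
\begin{itemize}
\item[(F)] No element of $\Phi_W$ lies in $\Q\Phi_V$.
\item[(F$^{\ab}$)] No element of $\Phi_W$ lies in $\Q\Phi_V+\Lambda^{\ab}_\Q$.
\end{itemize}

\subsection{Frobenius eigenvalues}

\begin{prop}\label{frob}
Condition \textup{(F)} holds if and only if there is a place $v$, good for $V$ and $W$, at which no Frobenius eigenvalue of $W$ has a positive power in the group generated by the Frobenius eigenvalues of $V$.
\end{prop}

\begin{proof}
The condition on eigenvalues is unchanged when Frobenius is replaced by a positive power. Let $v\nmid \ell$ be a good place. Choose a power of Frobenius that lies in $\bG_\ell^\circ$, and let $t$ be its semisimple part. Then $t$ lies in a maximal torus $T$. Its eigenvalues on $V$ are the $\omega(t)$ with $\omega\in\Phi_V$, and its eigenvalues on $W$ are the $\chi(t)$ with $\chi\in\Phi_W$.

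If $e\chi\in\Z\Phi_V$ for some $\chi\in\Phi_W$ and $e\geq1$, then $\chi(t)^e$ lies in the group generated by the $\omega(t)$. So the condition on eigenvalues implies (F).

Conversely, by Theorem \ref{known}(ii) we can choose $v$ so that $t$ generates a Zariski dense subgroup of $T$. A relation $\chi(t)^e=\prod\omega(t)^{n_\omega}$ then gives $e\chi=\sum n_\omega\omega$. Condition (F) excludes this for $e\geq1$.
\end{proof}

\subsection{The relative Galois image modulo $\ell$}
For a finite extension $L/K$, let $\overline\Delta_\ell(L)$ be the image of $\Gal_{L(\overline V_\ell)}$ in $\GL(\overline W_\ell)$. Thus $\delta_\ell=|\overline\Delta_\ell(K)|$.

\begin{prop}\label{image}
Fix a finite extension $L/K$. There is a constant $C$ such that the following assertions hold for $\ell\gg0$.
\begin{enumerate}[(i)]
\item The intersection of $\overline\Delta_\ell(L)$ and $\uN_\ell(\F_\ell)$ has index at most $C$ in each of them.
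\item The group $\overline\Delta_\ell(L)$ contains $\uN_\ell(\F_\ell)^+$ with index prime to $\ell$.
\item The image of $\Gal_{L(V_\ell)}$ in $\GL(\overline W_\ell)$ is all of $\overline\Delta_\ell(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L_1:=LL_0$. The group $\overline\Delta_\ell(L_1)$ has index at most $[L_1:L]$ in $\overline\Delta_\ell(L)$. It is the intersection of $\uZ_\ell(\F_\ell)$ with the image of $\Gal_{L_1}$, so it has bounded index in $\uZ_\ell(\F_\ell)$ by Theorem \ref{Hui1}(i). Now (i) follows from Corollary \ref{ranks}.

Suppose $\ell>C$. An element of $\ell$-power order acts trivially on any set with at most $C$ elements. Applying this to cosets, we see that the intersection in (i) contains every unipotent element of $\uN_\ell(\F_\ell)$. Both indices in (i) are prime to $\ell$, so (ii) follows.

The extension $L(V_\ell)/L(\overline V_\ell)$ is pro-$\ell$. Hence the image in (iii) is a normal subgroup of $\overline\Delta_\ell(L)$ whose quotient is an $\ell$-group. The perfect group $\uN_\ell(\F_\ell)^+$ maps trivially to this quotient. By (ii), the quotient is trivial.
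\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
By Corollary \ref{ranks}, the group $\bN_\ell$ is trivial exactly when $r=0$, and is a torus exactly when $s=0$. Proposition \ref{image}(i) and \eqref{points} give, for $\ell\gg0$,
\[
C^{-1}(\ell-1)^{\dim\uN_\ell}\leq\delta_\ell\leq C(\ell+1)^{\dim\uN_\ell}.
\]
Since $\dim\uN_\ell=0$ exactly when $r=0$, conditions (i), (ii) and (iii) are equivalent. By Proposition \ref{image}(ii), a large prime $\ell$ divides $\delta_\ell$ exactly when $s>0$. This proves the last assertion.

Suppose $r=0$. Let $L$ be the field $K^{\mathrm{conn}}$ for $V\oplus W$, and let $e$ be the exponent of the finite group $\Lambda/\Z\Phi_V$. The kernel of $\bG_\ell^\circ\to\GL(V_\ell^{\sss})$ is finite, hence central. It therefore lies in a maximal torus and is killed by $e$. It acts by scalars on each irreducible constituent $R$ of $W_\ell\otimes\overline\Q_\ell$, so it acts trivially on $R^{\otimes e}$. Thus $R^{\otimes e}$ is a representation of $\bG_\ell(V)^\circ$, which is (iv).

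Conversely, assume (iv). The connected group $\bN_\ell$ acts trivially on each $R^{\otimes e}$. So it acts on each $R$ through $e$th roots of unity, hence trivially. Therefore $\bN_\ell$ is trivial.\qed

\begin{remark}\label{actual}
We have $K(\overline V_\ell)\subset K(V[\ell])\subset K(V_\ell)$. So Proposition \ref{image}(iii) shows that $\delta_\ell$ divides $[K(V[\ell]\oplus W[\ell]):K(V[\ell])]$ for $\ell\gg0$.
\end{remark}

\section{Galois orbits of torsion classes}\label{s4}

The notation of Section \ref{s3} remains in force. The other results of the introduction will follow from the next theorem.

\begin{thm}\label{general}
Let $V$ and $W$ be geometric systems, $L/K$ a finite extension, and $\epsilon>0$.
\begin{enumerate}[(i)]
\item Assume \textup{(F)}. For every $D$, only finitely many elements of $W_{\tors}$ have degree at most $D$ over $L(V)$. Moreover, there is $c>0$ such that every element of order $n$ has degree at least $c\,\rad(n)^{1-\epsilon}$ over $L(V)$.
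\item Assume \textup{(F$^{\ab}$)}. There is $c>0$ such that every element of $W_{\tors}$ of order $n$ has degree at least $c\,n^{2-\epsilon}$ over $L(V)^{\ab}$.
\end{enumerate}
\end{thm}

Enlarging $L$ can only decrease degrees. So we assume in \S\S\ref{lemmas}--\ref{pfgeneral} that $L$ has the property in Theorem \ref{known}(iv) for $V\oplus W$. Let $\Delta_\ell\subset\GL(\mathcal W_\ell)$ be the image of $\Gal_{L(V_\ell)}$, and let $\Delta_\ell'$ be the closure of its commutator subgroup. Then
\begin{equation}\label{product}
\Gal_{L(V)}\ \text{ and }\ \Gal_{L(V)^{\ab}}\ \text{ have images }\ \prod_\ell\Delta_\ell\ \text{ and }\ \prod_\ell\Delta_\ell'\ \text{ in }\ \prod_\ell\GL(\mathcal W_\ell).
\end{equation}

\subsection{Four lemmas on orbits}\label{lemmas}

\begin{lemma}\label{two}
Let a torus $T$ over an algebraically closed field $k$ act on a finite-dimensional $k$-space $M$, and let $\fs\subset\End(M)$ be a Lie subalgebra. Let $\Sigma$ be a finite set of non-zero characters of $T$. Suppose that for each $\alpha\in\Sigma$ there are $e_\alpha,f_\alpha\in\fs$, of weights $\alpha$ and $-\alpha$, such that $h_\alpha:=[e_\alpha,f_\alpha]$ acts by a scalar on each weight space of $M$. Suppose also that on each non-zero weight space some $h_\alpha$ is non-zero. Then $\dim\fs w\geq2$ for every non-zero $w\in M$.
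\end{lemma}

\begin{proof}
Since $k$ is infinite, some linear combination $h$ of the $h_\alpha$ acts by a non-zero scalar on every weight space. Let $\Omega$ be the set of weights in which $w$ has a non-zero component. The corresponding set for $hw$ is also $\Omega$.

Suppose $\fs w=k\cdot hw$. The weights occurring in $e_\alpha w$ lie in $\Omega+\alpha$. This set does not contain the finite non-empty set $\Omega$, so $e_\alpha w=0$. In the same way $f_\alpha w=0$. Hence $h_\alpha w=0$ for all $\alpha$, and $hw=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{compact}
Let $H\subset\GL_m(\Z_\ell)$ be a closed subgroup with Lie algebra $\fh$. Suppose that $\dim\fh w\geq d$ for every non-zero $w\in\Q_\ell^m$. Then there is $c>0$ such that $|Hx|\geq c\,\ell^{dk}$ for every $k$ and every $x\in(\Q_\ell/\Z_\ell)^m$ of order $\ell^k$.
\end{lemma}

\begin{proof}
Put $\fl:=\fh\cap M_m(\Z_\ell)$ and use sup norms. For each primitive $w\in\Z_\ell^m$, there are a direct summand $\fl_w\subset\fl$ of rank $d$ and an integer $b\geq0$ such that $|Xw|\geq\ell^{-b}|X|$ for all $X\in\fl_w$. The same $\fl_w$ and $b$ work for all vectors near $w$. By compactness, we may take $b$ independent of $w$.

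Choose $a\geq b+2$ with $\exp(\ell^a\fl)\subset H$. For $X,Y\in\ell^a\fl_w$, the exponential series gives
\[
|\exp X-\exp Y-(X-Y)|\leq\ell^{1-a}|X-Y|.
\]
It follows that $|\exp(X)w-\exp(Y)w|\geq\ell^{-b}|X-Y|$. Hence $Hw$ meets at least $\ell^{d(k-a-b)}$ classes modulo $\ell^k$. Every element of order $\ell^k$ is the class of $\ell^{-k}w$ for some primitive $w$, so the lemma follows.
\end{proof}

The next lemma makes explicit Serre's method of producing large orbits from tori with bounded weights \cite{Se86}.

\begin{lemma}\label{torus}
Let $X$ be a lattice generated by a finite multiset $\Psi$, and let $\chi\in X$ be non-zero. There is $c=c(X,\Psi,\chi)>0$ with the following property. If $S$ is a torus over any prime field $\F_\ell$ with character group $X$, and $\Psi$ is stable under $\Gal(\overline\F_\ell/\F_\ell)$, then $|\chi(S(\F_\ell))|\geq c(\ell-1)$.
\end{lemma}

\begin{proof}
Give $X_\R$ the Euclidean norm dual to the positive definite form $y\mapsto\sum_{\psi\in\Psi}\langle\psi,y\rangle^2$ on $\Hom(X,\R)$. The Frobenius endomorphism of $S$ acts on $X$ as $\ell\varphi$, where $\varphi$ permutes $\Psi$ and is therefore an isometry.

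The group $S(\F_\ell)$ is the kernel of the Lang isogeny. So the characters trivial on it are the elements of $(\ell\varphi-1)X$. If $n:=|\chi(S(\F_\ell))|$, then $n\chi=(\ell\varphi-1)\xi$ for some non-zero $\xi\in X$. Hence $n\|\chi\|\geq(\ell-1)\|\xi\|$. Finally, $\|\xi\|$ is at least the length of a shortest non-zero vector of $X$.
\end{proof}

The second half of the following proof is the $\ell$th power computation of \cite[Ch.~IV, \S3.4]{Se98}.

\begin{lemma}\label{lift}
Let $\ell\geq8m$, let $H\subset\GL_m(\Z_\ell)$ be a subgroup, and let $\overline H$ be its reduction modulo $\ell$. Let $x\in(\Q_\ell/\Z_\ell)^m$ have order $\ell^k$ with $k\geq1$, and regard $\bar x:=\ell^{k-1}x$ as an element of $\F_\ell^m$. Suppose there are unipotent $u_1,u_2\in\overline H$ such that $(\log u_1)\bar x$ and $(\log u_2)\bar x$ are linearly independent. Then $|Hx|\geq\ell^{2k}/(8m^2)$.
\end{lemma}

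\begin{proof}
Put $X_i:=\log u_i$. The map
\[
\F_\ell^2\to\overline H\bar x,\qquad(t_1,t_2)\mapsto\exp(t_1X_1)\exp(t_2X_2)\bar x,
\]
is polynomial of degree less than $2m$, and its differential at the origin has rank two. Choose two of its coordinates whose Jacobian determinant $J$ is non-zero at the origin. Since $\deg J\leq4m$, the polynomial $J$ is non-zero at no fewer than $\ell^2-4m\ell\geq\ell^2/2$ points. Such points are isolated in their fibers, so by B\'ezout's theorem each fiber contains at most $4m^2$ of them. Hence $|H\bar x|\geq\ell^2/(8m^2)$.

Lift $u_i$ to $g_i=1+Z_i\in H$. Then $Z_i^m\equiv0\pmod\ell$, so $Z_i^\ell\equiv0\pmod{\ell^2}$. For $0<j<\ell$ we have $\binom{\ell}{j}\equiv\ell(-1)^{j-1}/j\pmod{\ell^2}$. Therefore $g_i^\ell\equiv1+\ell X_i\pmod{\ell^2}$. For integers $a,b$ and $j\geq2$, this gives
\[
\big(g_1^{a\ell}g_2^{b\ell}\big)^{\ell^{j-2}}\equiv1+\ell^{j-1}(aX_1+bX_2)\pmod{\ell^j}.
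\]
Let $2\leq j\leq k$ and $y:=\ell^{k-j}x$. The element above fixes $\ell y$ and sends $y$ to $y+(aX_1+bX_2)\bar x$. So the fibers of $Hy\to H(\ell y)$ have at least $\ell^2$ elements. The lemma follows by induction on $j$.
\end{proof}

\subsection{Orbits at a fixed prime}

\begin{prop}\label{fixed}
For each prime $\ell$ there is $c_\ell>0$ such that the following hold for every $k$ and every $x\in W_\ell/\mathcal W_\ell$ of order $\ell^k$.
\begin{enumerate}[(i)]
\item If \textup{(F)} holds, then $|\Delta_\ell x|\geq c_\ell\,\ell^k$.
\item If \textup{(F$^{\ab}$)} holds, then $|\Delta'_\ell x|\geq c_\ell\,\ell^{2k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbf H$ be the Zariski closure of the image of $\Gal_L$ in $\GL(V_\ell)\times\GL(W_\ell)$, without semisimplification. By Theorem \ref{known}(iii), $\Lie\Delta_\ell$ is the kernel of $\Lie\mathbf H\to\End(V_\ell)$.

The quotient of $\mathbf H^\circ$ by its unipotent radical is $\bG_\ell^\circ$. Choose a Levi subgroup of $\mathbf H^\circ$ and identify it with $\bG_\ell^\circ$. As representations of this subgroup, $V_\ell$ and $W_\ell$ are isomorphic to their semisimplifications. Therefore
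\[
\Lie\bN_\ell\subset\Lie\Delta_\ell\qquad\text{and}\qquad\Lie\bN_\ell^{\der}\subset[\Lie\Delta_\ell,\Lie\Delta_\ell]\subset\Lie\Delta'_\ell.
\]

Assume (F). By Lemma \ref{kernel}(i), a maximal torus of $\bN_\ell$ fixes no non-zero vector of $W_\ell$. So Lemma \ref{compact} applies to $\Delta_\ell$ with $d=1$.

Assume (F$^{\ab}$). By Lemma \ref{kernel}(ii), each weight of $W_\ell$ pairs non-trivially with some coroot of $\bN_\ell$. Apply Lemma \ref{two} over $\overline\Q_\ell$ to the $\mathfrak{sl}_2$-triples attached to the roots of $\bN_\ell$. It shows that Lemma \ref{compact} applies to $\Delta_\ell'$ with $d=2$.
\end{proof}

\subsection{Orbits at large primes}
For $\ell\gg0$, choose a Borel subgroup of $\uG_\ell$ and a maximal torus $\uT_\ell$ in it, both defined over $\F_\ell$. Identify the character group of $\uT_\ell$ with $\Lambda$ as in Proposition \ref{datum}. The Galois action on $\Lambda$ depends on $\ell$, but it always preserves $\Phi_V$ and $\Phi_W$.

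\begin{prop}\label{logs}
Assume \textup{(F$^{\ab}$)}. For $\ell\gg0$ and every non-zero $w\in\overline W_\ell$, there are unipotent $u_1,u_2\in\uN_\ell(\F_\ell)$ such that $(\log u_1)w$ and $(\log u_2)w$ are linearly independent.
\end{prop}

\begin{proof}
Assume $\ell>2m$. Let $\fs\subset\End(\overline W_\ell\otimes\overline\F_\ell)$ be the $\overline\F_\ell$-span of the logarithms of the unipotent elements of $\uN_\ell(\F_\ell)$. We must show that $\dim\fs w\geq2$. We check the hypotheses of Lemma \ref{two}, taking for $\Sigma$ the set of simple roots of $\uN_\ell$.

First, $\fs$ is a Lie algebra. It is stable under conjugation by $\uG_\ell(\F_\ell)$. Let $X=\log u$ be one of the logarithms, and let $Y\in\fs$. The polynomial $t\mapsto\exp(tX)Y\exp(-tX)$ has degree less than $\ell$, and its values on $\F_\ell$ lie in $\fs$. So its linear coefficient $[X,Y]$ lies in $\fs$.

Second, $\fs$ is a sum of weight spaces for $\uT_\ell$. The weights of $\uT_\ell$ on $\End(\overline W_\ell)$ form a fixed finite subset of $\Lambda$. By Lemma \ref{torus}, applied to their differences, they restrict to distinct characters of $\uT_\ell(\F_\ell)$ for $\ell\gg0$. Since $\fs$ is stable under $\uT_\ell(\F_\ell)$, it contains the weight components of each of its elements.

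Third, $\fs$ contains the simple root vectors. Let $\alpha\in\Sigma$, and let $e_\alpha,f_\alpha$ be the images of the standard nilpotent elements under the homomorphism $\SL_2\to\uN_{\ell,\overline\F_\ell}$ attached to $\alpha$. Take an $\F_\ell$-rational regular unipotent element $u$ in the Borel subgroup of $\uN_\ell$ induced by our choice. It is a product of elements of the positive root subgroups, and its factor at each simple root is non-trivial. A simple root is not a sum of two or more positive roots. Hence the component of weight $\alpha$ of $\log u$ is a non-zero multiple of $e_\alpha$, and $e_\alpha\in\fs$. The opposite Borel subgroup gives $f_\alpha\in\fs$.

Finally, $[e_\alpha,f_\alpha]$ acts on the weight space of $\chi\in\Phi_W$ by $\langle\chi,\alpha^\vee\rangle$ modulo $\ell$. By (F$^{\ab}$) and Lemma \ref{kernel}(ii), this integer is non-zero for some $\alpha\in\Sigma$. For this $\alpha$, the element $\langle\chi,\alpha^\vee\rangle\alpha$ is the difference between $\chi$ and its reflection, and both lie in $\Phi_W$. There are only finitely many such non-zero differences in $\Lambda$, so $|\langle\chi,\alpha^\vee\rangle|$ is bounded independently of $\ell$. It is therefore non-zero modulo $\ell$ for $\ell\gg0$.
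\end{proof}

\begin{prop}\label{large}
There is $c>0$ such that the following hold for $\ell\gg0$, every $k\geq1$, and every $x\in W_\ell/\mathcal W_\ell$ of order $\ell^k$.
\begin{enumerate}[(i)]
\item If \textup{(F)} holds, then $|\Delta_\ell x|\geq c\,\ell$.
\item If \textup{(F$^{\ab}$)} holds, then $|\Delta_\ell'x|\geq c\,\ell^{2k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a composition series of the $\Gal_K$-module $W[\ell]$, and identify $\overline W_\ell$ with the associated graded module. Put $\bar x:=\ell^{k-1}x\in W[\ell]$. Take the smallest step of the series that contains $\bar x$, and let $w\in\overline W_\ell$ be the image of $\bar x$ in the corresponding graded piece. Then $w\neq0$. By Proposition \ref{image}(iii), the image of $\Delta_\ell$ in $\GL(\overline W_\ell)$ is $\overline\Delta_\ell(L)$.

(i) We have $|\Delta_\ell x|\geq|\overline\Delta_\ell(L)w|$. Put $\uS_\ell:=(\uT_\ell\cap\uN_\ell)^\circ$. By Lemma \ref{kernel}(i), its character group is the fixed lattice $\Lambda/(\Lambda\cap\Q\Phi_V)$. This lattice is generated by the image of $\Phi_W$. Choose $\chi\in\Phi_W$ in which $w$ has a non-zero component. By (F), the image of $\chi$ in this lattice is non-zero.

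The stabilizer of $w$ in $\uS_\ell(\F_\ell)$ lies in the kernel of $\chi$. So Lemma \ref{torus} gives $|\uS_\ell(\F_\ell)w|\geq c'(\ell-1)$, with $c'$ independent of $\ell$ and $w$. By Proposition \ref{image}(i), $\overline\Delta_\ell(L)$ contains a subgroup of $\uS_\ell(\F_\ell)$ of index at most $C$. This proves (i).

(ii) The image of $\Delta_\ell'$ in $\GL(\overline W_\ell)$ is the commutator subgroup of $\overline\Delta_\ell(L)$. By Proposition \ref{image}(ii), it contains the perfect group $\uN_\ell(\F_\ell)^+$. Take $u_1,u_2$ from Proposition \ref{logs}, and lift them to elements $\tilde u_1,\tilde u_2$ of the image of $\Delta_\ell'$ in $\GL(W[\ell])$. These lifts are unipotent. Their logarithms preserve the composition series and induce $\log u_1$ and $\log u_2$ on $\overline W_\ell$. Hence $(\log\tilde u_1)\bar x$ and $(\log\tilde u_2)\bar x$ are linearly independent, and Lemma \ref{lift} applies.
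\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{thmB}}\label{pfgeneral}

\subsubsection{Proof of Theorem \ref{general}}
Let $x\in W_{\tors}$ have order $n$ and primary components $x_\ell$. By \eqref{product}, its degree over $L(V)$ is $\prod_{\ell\mid n}|\Delta_\ell x_\ell|$, and its degree over $L(V)^{\ab}$ is $\prod_{\ell\mid n}|\Delta_\ell'x_\ell|$.

Use Proposition \ref{large} for $\ell\gg0$ and Proposition \ref{fixed} for the finitely many other primes. We find $c_0>0$ such that the first product is at least $\prod_{\ell\mid n}c_0\ell$ under (F), and the second is at least $n^2\prod_{\ell\mid n}c_0$ under (F$^{\ab}$). Since $c_0\geq\ell^{-\epsilon}$ for $\ell\gg0$, both lower bounds follow.

Now assume (F), and suppose that $x$ has degree at most $D$ over $L(V)$. Proposition \ref{large}(i) bounds the primes dividing $n$, and Proposition \ref{fixed}(i) bounds the exponent of each of them. So there are finitely many such $x$.\qed

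\subsubsection{Proof of Theorem \ref{thmB}}
Put $W_\ell:=H^j(Y_{\overline K},\Q_\ell(b))$. Condition (F) holds by Proposition \ref{frob}. The group $W_{\tors}$ is a subgroup of $H^j(Y_{\overline K},\Q/\Z(b))$. The quotient is the torsion subgroup of $\bigoplus_\ell H^{j+1}(Y_{\overline K},\Z_\ell(b))$, which is finite by comparison with singular cohomology. Let $h$ be its order.

If $x$ has degree at most $D$ over $K(V)$, then so does $hx\in W_{\tors}$. By Theorem \ref{general}(i), there are finitely many possibilities for $hx$. Multiplication by $h$ has finite kernel, so there are finitely many possibilities for $x$.\qed

\subsection{Abelian varieties}
For a geometrically simple abelian variety, the conditions on weights reduce to conditions on ranks.

\begin{prop}\label{allornothing}
Let $W=V(A)$, where $A$ is geometrically simple. If $r>0$, then \textup{(F)} holds. If $s>0$, then \textup{(F$^{\ab}$)} holds.
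\end{prop}

\begin{proof}
Replace $K$ by a finite extension so that Theorem \ref{tate} applies and $\bG_\ell$ is connected. Fix $\ell$. Let $\Theta$ be either $\Q\Phi_V$ or $\Q\Phi_V+\Lambda^{\ab}_\Q$. In both cases, $\Theta$ is stable under the Weyl group of $\bG_\ell$. Suppose that some $\chi\in\Phi_W$ lies in $\Theta$. We must show that $\Theta=\Lambda_\Q$.

The weight $\chi$ occurs in some $W_{\iota_0}$. The Weyl group of $\bG_\ell$ surjects onto that of $\bG_\ell(V(A))$. By Theorem \ref{tate}(i),(ii), all weights of $W_{\iota_0}$ therefore lie in $\Theta$.

For each $\iota$, let $G_\iota$ be the image of $\bG_{\ell,\overline\Q_\ell}$ on $(V_\ell^{\sss}\otimes\overline\Q_\ell)\oplus W_\iota$. Its rank is the dimension of the span of the weights of this representation. Its semisimple rank is the dimension of the image of that span in $\Lambda_\Q/\Lambda_\Q^{\ab}$. So for the first choice of $\Theta$, the weights of $W_\iota$ all lie in $\Theta$ if and only if $G_\iota$ and $\bG_\ell(V)$ have the same rank. For the second choice, the same holds with the semisimple rank.

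By Theorem \ref{tate}(iii), the representations
\[
(V_\ell^{\sss}\otimes_{\Q_\ell}E_\lambda)\oplus(V_\ell(A)\otimes_{E\otimes\Q_\ell}E_\lambda)
\]
form a semisimple $E$-rational compatible system. Each $G_\iota$ is obtained from one of its monodromy groups by extension of scalars. By Theorem \ref{Hui0}, the rank and the semisimple rank of $G_\iota$ do not depend on $\iota$. Hence the weights of every $W_\iota$ lie in $\Theta$. Since $\Phi_V$ and $\Phi_W$ generate $\Lambda$, we get $\Theta=\Lambda_\Q$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thmA}}
By Corollary \ref{ranks}, the three descriptions of $\bN_\ell$ correspond to the cases $s>0$, $r>s=0$ and $r=0$. Exactly one of them occurs. The lower bound in (a) and the finiteness in (b) follow from Proposition \ref{allornothing} and Theorem \ref{general}.

Fix $\ell$, and let $\Gamma$ be the image of $\Gal_K$ in $\bG_\ell(\Q_\ell)$. Let $\mathbf Z$ be the kernel of $\bG_\ell\to\GL(V_\ell^{\sss})$. The group $\bN_\ell(\Q_\ell)$ is open in $\mathbf Z(\Q_\ell)$. So there is an open subgroup $\Gamma_1\subset\Gamma$ with $\Gamma_1\cap\mathbf Z(\Q_\ell)\subset\bN_\ell(\Q_\ell)$. Let $L/K$ be the corresponding finite extension. Since $V_\ell(A)$ is semisimple \cite{Fa83}, the group $\Gal_{L(V)}$ acts on it through $\bN_\ell(\Q_\ell)$. This action is abelian in case (b) and trivial in case (c), which gives the remaining assertions.\qed

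\subsubsection{Proof of Corollary \ref{corA}}
Clearly (i) implies (ii). By Proposition \ref{frob} and Theorem \ref{general}(i), (iii) implies (i).

Assume (ii). Over a finite extension of $K$, the variety $A$ is isogenous to a product of geometrically simple abelian varieties $A_i$. By (ii), no $A_i$ is in case (c) of Theorem \ref{thmA}. So each pair $(V,V(A_i))$ satisfies (F), by Proposition \ref{allornothing}. The connected monodromy group of $V\oplus V(A)$ surjects onto that of $V\oplus V(A_i)$. Hence the lattice $\Lambda$ of $(V,V(A_i))$ embeds in that of $(V,V(A))$, compatibly with weights. Every weight of $V(A)$ comes from some $A_i$. Thus $(V,V(A))$ satisfies (F), and Proposition \ref{frob} gives (iii).\qed

\subsubsection{Proof of Corollary \ref{corB}}
Let $v$ be the given place, and choose $\ell$ prime to $v$. The inertia group at $v$ acts trivially on $V_\ell$. By the semistable reduction theorem and the criterion of N\'eron--Ogg--Shafarevich \cite{Gr72}, some element of inertia acts on $V_\ell(A)$ as a non-trivial unipotent. In characteristic zero, a unipotent element of an algebraic group lies in the identity component. So $\bN_\ell$ contains a non-trivial unipotent element, and is therefore not a torus.\qed

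\begin{remark}
Two questions remain open here. First, for a general system $W$, condition (F) is only a sufficient condition for finiteness. It fails whenever $W$ has a zero weight, even if $W$ has no invariants. Second, in Theorem \ref{thmA}(b) we bound the degree of a point of order $n$ from below by a multiple of $\rad(n)^{1-\epsilon}$. We have not proved the stronger bound with $n^{1-\epsilon}$.
\end{remark}

\end{document}
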